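\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=25mm]{geometry}
\usepackage{hyperref}
\allowdisplaybreaks
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\fS}{\mathfrak{S}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\ep}{\varepsilon}
\newcommand{\ph}{\varphi}
\newcommand{\la}{\lambda}
\newcommand{\ga}{\gamma}
\newcommand{\pl}{\partial}
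\newcommand{\wt}{\widetilde}
\newcommand{\br}[1]{\langle #1\rangle}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\spec}{spec}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\rank}{rank}

\title{Asymptotic stability of generic three-dimensional crystals\\ for the Hartree--Fock equation on the lattice}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\vspace{-10mm}

\begin{abstract}
We study the Hartree--Fock dynamics of infinitely many electrons in a crystal, modelled by a tight-binding Hamiltonian on $\Z^3$ with any number of bands and a short-range interaction.
Asymptotic stability at positive density is known for homogeneous gases.
For crystals, global solutions have been constructed, but their return to equilibrium has remained open.
We prove it for all hopping matrices of a fixed, sufficiently large range outside a proper algebraic set, with or without time-reversal symmetry.
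The result covers insulators at zero temperature and thermal states at every positive temperature, and it allows Weyl points.
It holds unconditionally at weak coupling, and under a Penrose condition at any coupling.
The perturbation belongs to the Schatten class $\fS^{4/3}$, with no spatial weights, and it scatters in the Hilbert--Schmidt norm.
\end{abstract}

\noindent{\bf 2020 MSC} Primary, 35Q40. Secondary, 35B35, 35B40, 42B20, 82D25.

\noindent{\bf Keywords---}Hartree--Fock equation, Crystals, Asymptotic stability, Scattering, Weyl points, Oscillatory integrals.

\tableofcontents

\section{Introduction}

The subject of this paper is the Hartree--Fock equation for a three-dimensional crystal:
\begin{equation}\label{HF}\tag{HF}
 i\pl_t\ga=[h+U\Sigma(\ga),\ga].
\end{equation}
The density matrix $\ga(t)$ is a bounded self-adjoint operator on $\fh=\ell^2(\Z^3;\C^M\otimes\C^\nu)$.
Here $M\ge1$ is the number of orbitals per cell, $\nu\ge1$ is the spin degeneracy, $h$ is a periodic hopping operator, and $U\in\R$ is the coupling constant.
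For $X=(x,i,l)$ and $Y=(y,j,l')$ in $\Z^3\times\{1,\dots,M\}\times\{1,\dots,\nu\}$, the mean field is
\[
 \Sigma(\ga)(X,Y)=\delta_{XY}\sum_Z w^{\rm d}(X,Z)\ga(Z,Z)-w^{\rm e}(X,Y)\ga(X,Y).
\]
Both potentials are real, symmetric in $(X,Y)$, and of the form $w_{ij}(x-y)$.
We assume that $w^{\rm d}$ is summable and that $w^{\rm e}$ has range at most $R$, which means that it vanishes for $|x-y|_\infty>R$.
The choice $w^{\rm e}=w^{\rm d}$ gives the Hartree--Fock equation proper, and $w^{\rm e}=0$ gives the Hartree equation.
The Hubbard interaction is the case $M=1$, $\nu=2$, $w^{\rm d}=w^{\rm e}=\delta_0$.

We treat the three Wigner--Dyson symmetry classes.
\begin{itemize}
 \item[(U)] No symmetry is imposed.
 \item[(O)] The time reversal $\cT$ is complex conjugation on $\C^M$.
 \item[(S)] $\C^M=\C^{M/2}\otimes\C^2$, and $\cT$ is complex conjugation followed by $1\otimes\sigma_y$. The potentials do not depend on the index in $\C^2$. This class describes spin--orbit coupling.
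\end{itemize}
Let $\cH$ be the finite-dimensional real vector space of self-adjoint, translation-invariant operators on $\ell^2(\Z^3;\C^M)$ of range at most $R$, which in the classes (O) and (S) commute with $\cT$.
We identify $H\in\cH$ with the operator $H\otimes1$ on $\fh$, and we assume $h\in\cH$.

Suppose that $H\in\cH$, that $g$ is real and smooth near $\spec H$, and that
\begin{equation}\label{SC}
 H=h+U\Sigma(g(H)).
\end{equation}
Then $\ga_*=g(H)$ is a steady state of \eqref{HF}.
Such states always exist at weak coupling.

\begin{proposition}\label{steady}
Let $h\in\cH$, and let $g$ be real and smooth near $\spec h$.
For small $|U|$, equation \eqref{SC} has a unique solution $H_U\in\cH$ near $h$, and $H_U\to h$ as $U\to0$.
\end{proposition}

\begin{proof}
We may assume $g\in C_c^\infty(\R)$.
Fourier inversion and the bound $\|e^{itH}-e^{itH'}\|\le|t|\|H-H'\|$ show that $H\mapsto g(H)$ is Lipschitz in the operator norm.
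By the assumptions on the potentials, $H\mapsto\Sigma(g(H))$ is then a bounded Lipschitz map from $\cH$ to $\cH$.
The contraction principle applies.
\end{proof}

The physically relevant examples are:
\begin{itemize}
 \item an insulator at zero temperature, with the Fermi level $\mu$ in a spectral gap:
 \begin{equation}\label{insulator}
  g(\la)=1_{(-\infty,\mu)}(\la);
 \end{equation}
 \item a metal, semimetal or insulator at temperature $T>0$, with any $\mu\in\R$:
 \begin{equation}\label{thermal}
  g(\la)=\frac{1}{e^{(\la-\mu)/T}+1}.
 \end{equation}
\end{itemize}
We ask whether a crystal in such a state returns to it after some electrons have been excited.

Let us review what is known.
For a homogeneous gas in $\R^d$, where $\ga_*=g(-\Delta)$, Lewin and Sabin \cite{LS1,LS2} solved the Cauchy problem for the Hartree equation and proved scattering for $d=2$.
Higher dimensions and more singular interactions were treated by Chen, Hong and Pavlovi\'c \cite{CHP} and by Collot and de Suzzoni \cite{CS1,CS2}.
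Hadama \cite{H1,H2} included the Fermi gas at zero temperature, and Borie, Hadama and Sabin \cite{BHS} reached the critical regularity for all $d\ge3$.
A small exchange term was allowed by Collot, Danesi, de Suzzoni and Mal\'ez\'e \cite{CDSM} for $d\ge4$, and by Nguyen and You \cite{NY} for $d\ge3$.
All of these works concern a single dispersion relation, equal to $|k|^2$ or close to it.
Nguyen and You point out that spatially inhomogeneous equilibria remain poorly understood.

For crystals, the static theory is well developed; see \cite{CLL,CDL} in the continuum and \cite{BLS} on the lattice.
Canc\`es and Stoltz \cite{CaS} constructed the nonlinear Hartree dynamics of a local perturbation of an insulating crystal and studied its linear response.
To our knowledge, nonlinear asymptotic stability has not been proved for a crystal at positive density, either in the continuum or on a lattice.

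The linear theory is also incomplete.
The discrete Laplacian on $\Z^d$ disperses at the rate $|t|^{-d/3}$ \cite{SK}, and all periodic Schr\"odinger operators on $\Z$ disperse at the rate $|t|^{-1/3}$ \cite{DFY}.
Generic smooth phases can be handled by singularity theory \cite{Du}.
In three dimensions, however, bands can cross at Weyl points, and such crossings survive small perturbations.
Ballesteros, Franco C\'ordova and Schulz-Baldes \cite{BFS} proved a limiting absorption principle which allows weakly tilted Weyl points.
Our problem involves differences of two band functions, and the estimates must be uniform in the momentum transfer.
In particular, two Weyl points can collide.

\subsection{Main results}

We write $\|\cdot\|_\alpha$ for the norm of the Schatten class $\fS^\alpha$.
Let $\cV\subset\fS^2(\fh)$ be the subspace of operators of range at most $R$, and let $\Pi$ be the orthogonal projection onto it.
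Thus $\Pi$ truncates the kernel to $|x-y|_\infty\le R$.
The map $\Sigma$ is bounded and self-adjoint on $\cV$, and $\Sigma=\Sigma\Pi$ on $\fS^2$.
The perturbation $Q=\ga-\ga_*$ solves
\begin{equation}\label{IVP}\tag{IVP}
 \left\{
 \begin{aligned}
  &i\pl_tQ=[H+V,Q]+[V,\ga_*],\\
  &V=U\Sigma\rho,\qquad \rho=\Pi Q,\\
  &Q(0)=Q_0.
 \end{aligned}\right.
\end{equation}
We call $\rho$ the density. It records the charges on the sites and the correlations along the bonds.

System \eqref{IVP} is an ordinary differential equation in $\fS^2$ with a quadratic right-hand side.
For self-adjoint solutions, $\frac{d}{dt}\|Q\|_2$ is bounded in absolute value by $\|[V,\ga_*]\|_2\lesssim\|Q\|_2$.
Hence every self-adjoint $Q_0\in\fS^2$ gives a unique solution $Q\in C^1(\R;\fS^2)$.

Our first theorem has no linear stability hypothesis.

\begin{theorem}\label{main}
Let $M\ge1$ and $R\ge14$, and fix one of the classes {\rm(U), (O), (S)}.
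There is a set $\cH^\circ\subset\cH$, whose complement is the zero set of a nonzero polynomial, with the following property.

Let $h\in\cH^\circ$, let $g$ be real and smooth near $\spec h$, and let $\nu,w^{\rm d},w^{\rm e}$ be as above.
Take $H=H_U$ and $\ga_*=g(H_U)$.
There are $c,C>0$, independent of $U$, such that for every self-adjoint $Q_0\in\fS^{4/3}$ with
\[
 |U|\,(1+\|Q_0\|_{4/3})\le c,
\]
the solution of \eqref{IVP} satisfies
\begin{gather}
 \|\rho\|_{L^2(\R;\cV)}\le C\|Q_0\|_{4/3},\label{c1}\\
 \|\rho(t)\|_2+\sup_{X,Y}|Q(t;X,Y)|\to0\quad\text{as }t\to\pm\infty.\label{c2}
\end{gather}
In addition, there are $Q_\pm\in\fS^2$ such that
\begin{equation}\label{c3}
 e^{itH}Q(t)e^{-itH}\to Q_\pm\quad\text{in }\fS^2\text{ as }t\to\pm\infty.
\end{equation}
\end{theorem}

The set $\cH^\circ$ is open and dense, and has full measure.
It does not depend on $g$ or on the interaction.

At larger coupling we assume linear stability.
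Define operators on $\cV$ by
\begin{equation}\label{defK}
 K(t)F=-i\Pi\big(e^{-itH}[F,\ga_*]e^{itH}\big),\qquad
 \chi(z)=\int_0^\infty e^{-zt}K(t)\,dt\quad(\operatorname{Re}z>0).
\end{equation}
The Penrose condition is that $1-U\chi(z)\Sigma$ is invertible for $\operatorname{Re}z>0$ and that
\begin{equation}\label{P}\tag{P}
 \kappa:=\sup_{\operatorname{Re}z>0}\|(1-U\chi(z)\Sigma)^{-1}\|<\infty.
\end{equation}

\begin{theorem}\label{main2}
Let $U\in\R$, and let $\ga_*=g(H)$ be a steady state as in \eqref{SC}, with $H\in\cH^\circ$.
If \eqref{P} holds, there are $\ep_0,C>0$ such that \eqref{c1}--\eqref{c3} hold for all self-adjoint $Q_0$ with $\|Q_0\|_{4/3}\le\ep_0$.
\end{theorem}

The two theorems are connected by the following sufficient condition.

\begin{proposition}\label{bounded}
For $H\in\cH^\circ$, the number $\chi_*=\sup_{\operatorname{Re}z>0}\|\chi(z)\|$ is finite, and it is locally bounded as a function of $H$.
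In particular, \eqref{P} holds when $|U|\,\|\Sigma\|\,\chi_*<1$.
\end{proposition}

\begin{remark}
Theorem \ref{main} applies to \eqref{insulator} and to \eqref{thermal}.
There is no condition on the topology of the Bloch bundles or on the tilt of the Weyl cones.
The data need not be small.
If $0\le\ga(0),\ga_*\le1$ and $Q_0$ has rank $r$, then $\|Q_0\|_{4/3}\le r^{3/4}$.
Thus one may excite of order $|U|^{-4/3}$ electrons in an arbitrary way.
\end{remark}

\begin{remark}
Some hopping operators must be excluded.
If $h=0$ and the interaction is the Hubbard interaction, every diagonal $Q_0$ is stationary.

Proposition \ref{bounded} fails even for nearest-neighbour hopping.
Take the Hubbard interaction, the band $\la(k)=-2\sum_j\cos k_j$, the state \eqref{thermal}, and the momentum transfer $q=(\pi,0,0)$.
As $z\to-i\tau$ with $\tau>4$, the symbol of $\Sigma\chi(z)$ (see Section \ref{sec:linear}) has the limiting eigenvalue
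\[
 \int_{[-\pi,\pi]^3}\frac{g(\la(k))-g(\la(k+q))}{\tau-4\cos k_1}\,\frac{dk}{(2\pi)^3}.
\]
This tends to $+\infty$ as $\tau\downarrow4$ and to $0$ as $\tau\to\infty$.
So \eqref{P} fails for every $U>0$.
\end{remark}

\begin{remark}
The condition $R\ge14$ only serves to provide enough parameters for transversality.
A hopping operator of shorter range is a limit of elements of $\cH^\circ$, but it need not belong to $\cH^\circ$.
We do not treat continuum crystals, the unscreened Coulomb interaction, or metals at zero temperature.
\end{remark}

\subsection{Strategy}

As in \cite{LS2,H1}, we work with an equation for the density in $L^2$ of space and time.
Duhamel's formula gives
\begin{equation}\label{density}
 (1-L)\rho=\Pi\big(e^{-itH}Q_0e^{itH}\big)+\cN,
\end{equation}
where
\[
 L\rho(t)=U\int_0^tK(t-s)\Sigma\rho(s)\,ds,\qquad
 \cN(t)=-i\Pi\int_0^te^{-i(t-s)H}[V(s),Q(s)]e^{i(t-s)H}\,ds.
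\]
Here we regard $Q$ as the solution of a linear equation with the given potential $V$.
Both theorems follow from the next estimate by a continuity argument.

\begin{theorem}\label{apriori}
Let $\cB\subset\cH^\circ$ be a closed ball and let $g\in C_c^\infty(\R;\R)$.
There are $\ep_1,C_1>0$ such that, for all $H\in\cB$, $T>0$ and self-adjoint $Q_0\in\fS^{4/3}$, the bound $\|V\|_{L^2(0,T;\cV)}\le\ep_1$ implies
\[
 \|(1-L)\rho\|_{L^2(0,T;\cV)}\le C_1\big(\|Q_0\|_{4/3}+\|V\|_{L^2(0,T;\cV)}^2\big).
\]
\end{theorem}

The proof uses a Strichartz estimate in $\fS^4$ and a smoothing estimate in $\fS^2$ for the source $[V,\ga_*]$.
For the homogeneous gas, estimates of the first kind are due to \cite{FLLS,FS}, and those of the second kind to \cite{CHP,CS2}.
Hadama \cite{H1} showed that the smoothing estimate persists under a time-dependent potential, and Lemma \ref{variation} is an operator version of this fact.
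Time-ordered integrals in Schatten spaces were treated in \cite{H2,BHS} by arguments of Christ--Kiselev type \cite{CK}.
Proposition \ref{key} plays the same role here.

Most of our work goes into the linear estimates.
Let $\T^3=(\R/2\pi\Z)^3$, with normalized measure $dk$.
Let $\la_1(k)\le\dots\le\la_M(k)$ be the eigenvalues of the symbol $H(k)$, and let $P_n(k)$ be the eigenprojection wherever $\la_n(k)$ is simple.
The energy of a particle--hole pair is
\[
 E_{nm}(k,q)=\la_n(k+q)-\la_m(k),\qquad q\in[-\pi,\pi]^3.
\]
For $G\in C^\infty(\R^2)$ and $y\in\Z^3$, put
\[
 I_{nm}(t,q)=\int_{\T^3}e^{-itE_{nm}}E_{nm}\,G\big(\la_n(k+q),\la_m(k)\big)\,e^{ik\cdot y}\,P_n(k+q)\otimes P_m(k)\,dk.
\]
Definition \ref{nondeg} introduces a nondegeneracy condition on the bands.
We then prove two main lemmas.

\begin{lemma}\label{generic}
If $R\ge14$, there is a nonzero polynomial on $\cH$ such that every $H$ outside its zero set is nondegenerate.
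\end{lemma}

We define $\cH^\circ$ as the complement of this zero set.

\begin{lemma}\label{decay}
Let $\cB\subset\cH^\circ$ be a closed ball, and fix $v_0>0$, $G$ and $y$.
There is $\delta>0$ such that, uniformly in $H\in\cB$, $t\in\R$ and $q$,
\begin{align}
 \Big|\int_{\T^3}e^{ik\cdot x-it\la_n(k)}P_n(k)\,dk\Big|&\lesssim\br{t}^{-1-\delta}&&(x\in\Z^3,\ |x|\le v_0|t|),\label{d1}\\
 |I_{nm}(t,q)|&\lesssim\br{t}^{-1-\delta}&&(n\ne m),\label{d2}\\
 |I_{nn}(t,q)|&\lesssim|q|\br{|q|t}^{-1-\delta}.\label{d3}
\end{align}
\end{lemma}

We do not need normal forms for colliding Weyl points.
We show instead that every ball of radius $r$ contributes at most $Cr^{1/2}|t|^{-1}$ to these integrals.
A \L ojasiewicz-type argument then shows that the phase is nonstationary outside a bounded number of balls whose radius is a negative power of $|t|$.

\subsection{Organization}

Section \ref{sec:linear} treats the linear response.
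Section \ref{sec:str} contains the Strichartz estimates, and Section \ref{sec:nl} the nonlinear estimates.
The theorems are proved in Section \ref{sec:proof}.
In these four sections, $\cB$ and $g$ are as in Theorem \ref{apriori}, and constants are uniform in $H\in\cB$.
Section \ref{sec:lemmas}, which is independent of them, proves Lemmas \ref{generic} and \ref{decay}.
For an operator-valued function $F$, we write $\wt F(t)=e^{itH}F(t)e^{-itH}$.

\section{Linear response}\label{sec:linear}

For $F\in\fS^2$, let $\widehat F(k',k)=\sum_{x,y}e^{-ik'\cdot x+ik\cdot y}F(x,y)$, where $F(x,y)$ is a matrix of size $M\nu$.
If $F\in\cV$, then
\[
 \widehat F(k+q,k)=\sum_{|y|_\infty\le R}e^{-ik\cdot y}\sum_xe^{-iq\cdot x}F(x,x-y).
\]
This identifies $\cV$ with $L^2(\T^3_q;\cE)$, where $\cE$ is the finite-dimensional space of matrix-valued trigonometric polynomials in $k$ of degree at most $R$ in each variable.
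The projection $\Pi$ becomes the orthogonal projection $\pi_\cE$ in the variable $k$.

The map $\mathcal CF=[F,\ga_*]$ is self-adjoint on $\fS^2$ and commutes with conjugation by $e^{itH}$.
For $j=1,2$, define $K_j(t)F=\Pi(e^{-itH}(\mathcal C^jF)e^{itH})$ on $\cV$.
Then $K=-iK_1$.
The operator $K_j(t)$ is a multiplier in $q$, and its symbol acts on $f\in\cE$ by
\[
 K_j(t,q)f=\pi_\cE\sum_{n,m}e^{-itE_{nm}}\big(g(\la_m(k))-g(\la_n(k+q))\big)^jP_n(k+q)f(k)P_m(k).
\]
We can write $(g(\la')-g(\la))^j=(\la-\la')G_j(\la,\la')$ with $G_j$ smooth.
So every matrix entry of $K_j(t,q)$ is a finite linear combination of entries of the integrals $I_{nm}(t,q)$, with $|y|_\infty\le2R$.
Lemma \ref{decay} gives
\begin{equation}\label{L1}
 \sup_q\int_\R\|K_j(t,q)\|\,dt\lesssim1,\qquad j=1,2.
\end{equation}
The case $j=1$ proves Proposition \ref{bounded}.
The case $j=2$ gives the smoothing estimate.

\begin{lemma}\label{smoothing}
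For every interval $I$ and every $F\in L^2(I;\cV)$,
\[
 \Big\|\int_I[\wt F(t),\ga_*]\,dt\Big\|_2\lesssim\|F\|_{L^2(I;\cV)}.
\]
\end{lemma}

\begin{proof}
We may assume that $I$ is bounded.
The square of the left-hand side equals
\[
 \iint_{I\times I}\br{F(t),K_2(t-s)F(s)}_\cV\,ds\,dt.
\]
Apply Young's inequality and \eqref{L1} for each $q$, and integrate in $q$.
\end{proof}

\begin{lemma}\label{invert}
If \eqref{P} holds, then $\|\rho\|_{L^2(0,T;\cV)}\le\kappa\|(1-L)\rho\|_{L^2(0,T;\cV)}$ for all $T>0$ and all $\rho\in L^2(0,T;\cV)$.
\end{lemma}

\begin{proof}
Let $f=1_{[0,T]}(1-L)\rho$, and multiply its Laplace transform by $(1-U\chi(z)\Sigma)^{-1}$.
By the Paley--Wiener theorem, the result is the Laplace transform of some $\rho_1\in L^2(0,\infty;\cV)$ with norm at most $\kappa\|f\|_{L^2}$.
This function solves $(1-L)\rho_1=f$.
Since $K(t)$ is bounded, Gronwall's inequality gives $\rho_1=\rho$ on $[0,T]$.
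\end{proof}

\section{Strichartz estimates in Schatten spaces}\label{sec:str}

We begin with the dispersive estimate
\begin{equation}\label{disp}
 \sup_{x,y}|e^{-itH}(x,y)|\lesssim\br{t}^{-1-\delta}.
\end{equation}
Take $y=0$ and $v_0=\sqrt3\,Re^2(1+\max_\cB\|H\|)$.
For $|x|\le v_0|t|$, the estimate follows from \eqref{d1}.
For $|x|>v_0|t|$, only the terms of order $j\ge e^2(1+\|H\|)|t|$ in the exponential series contribute.
Each is at most $(e|t|\|H\|/j)^j\le e^{-j}$, so their sum is $O(e^{-|t|})$.

For a function $a(t,x)$, define $A_a:\fh\to L^2(\R;\fh)$ by $(A_au)(t)=a(t)e^{-itH}u$.
The next lemma is a lattice version of an estimate in \cite{FLLS,FS}.

\begin{lemma}\label{S8}
We have $\|A_a\|_8\lesssim\|a\|_{L^4(\R\times\Z^3)}$.
\end{lemma}

\begin{proof}
Let $T_j$ be the operator on $L^2(\R;\fh)$ with kernel $e^{-i(t-s)H}$ restricted to $2^j\le\br{t-s}<2^{j+1}$.
Unitarity and \eqref{disp} give
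\[
 \|a_1T_ja_2\|\lesssim2^j\|a_1\|_{L^\infty}\|a_2\|_{L^\infty},\qquad
 \|a_1T_ja_2\|_2\lesssim2^{-j(1+\delta)}\|a_1\|_{L^2}\|a_2\|_{L^2}.
\]
By bilinear complex interpolation, $\|a_1T_ja_2\|_4\lesssim2^{-j\delta/2}\|a_1\|_{L^4}\|a_2\|_{L^4}$.
It remains to note that $A_aA_a^*=\sum_{j\ge0}aT_j\bar a$.
\end{proof}

Let $F\in L^2(I;\cV)$ take self-adjoint values.
Put $a_F(t,x)=1_I(t)(\sum_y|F(t;x,y)|^2)^{1/4}$, using the Hilbert--Schmidt norm of matrices.
Self-adjointness gives $|F(t;x,y)|\le a_F(t,x)a_F(t,y)$.
Since $F(t)$ has range at most $R$, Schur's test yields a factorization
\begin{equation}\label{factor}
 F(t)=a_F(t)B_F(t)a_F(t),\qquad\|B_F(t)\|\le(2R+1)^3,\qquad\|a_F\|_{L^4}^2=\|F\|_{L^2(I;\cV)}.
\end{equation}
Hence $\int_I\wt F\,dt=A_{a_F}^*B_FA_{a_F}$.
Lemma \ref{S8} and duality give
\begin{equation}\label{S4}
 \Big\|\int_I\wt F(t)\,dt\Big\|_4\lesssim\|F\|_{L^2(I;\cV)},\qquad
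 \big\|\Pi(e^{-itH}Q_0e^{itH})\big\|_{L^2(\R;\cV)}\lesssim\|Q_0\|_{4/3}.
\end{equation}

We now insert a time-dependent operator into $A_a$.
Let $J$ be a compact interval.
We say that $X:J\to\fS^\alpha$ is \emph{controlled by $D$ in $\fS^\alpha$} if $\sup_J\|X\|_\alpha\le D$ and there is an atomless measure $\mu$ on $J$ such that
\[
 \mu(J)\le D^2,\qquad\|X(t)-X(s)\|_\alpha^2\le\mu([s,t])\quad(s<t).
\]
For $a$ supported in $J\times\Z^3$, put $(A_a[X]u)(t)=a(t)e^{-itH}X(t)u$.

\begin{proposition}\label{key}
Let $(\alpha,\beta)=(2,8/5)$ or $(4,8/3)$.
If $X$ is controlled by $D$ in $\fS^\alpha$, then
\[
 \|A_a[X]\|_\beta\lesssim D\|a\|_{L^4},
\]
with a constant independent of $J$.
\end{proposition}

\begin{proof}
We use the dyadic decomposition familiar from \cite{CK,KT}.
Normalize $D=\|a\|_{L^4}=1$.
The measure $\mu+\|a(t)\|_{\ell^4}^4dt$ is atomless and has mass at most $2$.
Bisecting with respect to it, we obtain nested partitions of $J$.
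The $j$th partition consists of $2^j$ intervals of measure at most $2^{1-j}$.
On each of these intervals, let $X_j$ be the value of $X$ at the left endpoint.
Then $X_j\to X$ uniformly.
Since $\|a(t)\|_{\ell^\infty}\in L^2(J)$, it follows that $A_a[X_j]\to A_a[X]$ in the operator norm.

We have $1/\beta=1/8+1/\alpha$, so Lemma \ref{S8} gives $\|A_a[X_0]\|_\beta\lesssim1$.
On an interval $I$ of the $j$th partition, $X_j-X_{j-1}$ is a constant $Y_I$ with $\|Y_I\|_\alpha\lesssim2^{-j/2}$.
Therefore
\[
 A_a[X_j-X_{j-1}]=\sum_IT_I,\qquad T_I=A_{1_Ia}Y_I,\qquad\|T_I\|_\beta\lesssim2^{-j/4}2^{-j/2}.
\]
The operators $T_I$ have orthogonal ranges, so $\|\sum T_I\|_\beta^2=\|\sum T_I^*T_I\|_{\beta/2}$.
If $\beta=8/3$, we use the triangle inequality in $\fS^{4/3}$.
If $\beta=8/5$, we use the inequality $\|A+B\|_r^r\le\|A\|_r^r+\|B\|_r^r$, valid for $0<r\le1$ \cite{Mc}.
With $p=\min(\beta,2)\ge8/5$, both cases give
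\[
 \Big\|\sum_IT_I\Big\|_\beta\le\Big(\sum_I\|T_I\|_\beta^p\Big)^{1/p}\lesssim2^{5j/8}2^{-3j/4}=2^{-j/8}.
\]
This is summable in $j$.
\end{proof}

\section{Nonlinear analysis}\label{sec:nl}

Let $Q$ be a self-adjoint solution of \eqref{IVP} on $[0,T]$, and put $\ep=\|V\|_{L^2(0,T;\cV)}$.
We use only the equation
\begin{equation}\label{profile}
 i\pl_t\wt Q=[\wt V,\wt Q]+[\wt V,\ga_*],
\end{equation}
so the constants do not depend on the interaction.

\begin{lemma}\label{variation}
There is $\ep_1\in(0,1]$ such that, if $\ep\le\ep_1$, then
\begin{equation}\label{var}
 \|\wt Q(t)-\wt Q(s)\|_2\lesssim(1+\|Q_0\|_2)\|V\|_{L^2(s,t;\cV)}\qquad(0\le s<t\le T).
\end{equation}
In particular, $\wt Q$ is controlled by $C(\|Q_0\|_2+\ep)$ in $\fS^2$.
\end{lemma}

\begin{proof}
Let $\Lambda$ be the smallest number such that $\|\wt Q(t)-\wt Q(s)\|_2\le\Lambda\|V\|_{L^2(s,t;\cV)}$ for all $s<t$ in $[0,T]$.
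It is finite by \eqref{profile} and the Cauchy--Schwarz inequality, because $Q$ is bounded on $[0,T]$.
On every subinterval $I$, the function $\wt Q$ is controlled by $\|Q_0\|_2+\Lambda\ep$ in $\fS^2$.

Factor $V$ on $I$ as in \eqref{factor}.
By Lemma \ref{S8}, Proposition \ref{key} and the inclusion $\fS^{8/5}\subset\fS^2$,
\[
 \Big\|\int_I\wt V\wt Q\,dt\Big\|_2=\big\|A_{a_V}^*B_VA_{a_V}[\wt Q]\big\|_2\lesssim\|V\|_{L^2(I;\cV)}\big(\|Q_0\|_2+\Lambda\ep\big).
\]
The integral of $\wt Q\wt V$ is the adjoint of this one.
Using Lemma \ref{smoothing} for the last term in \eqref{profile}, we get $\Lambda\le C(1+\|Q_0\|_2+\Lambda\ep)$.
We choose $\ep_1$ so that $C\ep_1\le1/2$.
\end{proof}

\begin{lemma}\label{quadratic}
If $\ep\le\ep_1$, then $\|\cN\|_{L^2(0,T;\cV)}\lesssim\ep(\|Q_0\|_2+\ep)$.
\end{lemma}

\begin{proof}
Since $\cN(t)$ is self-adjoint, it is enough to test against self-adjoint $F$ with $\|F\|_{L^2(0,T;\cV)}=1$.
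By \eqref{S4}, the function $Y(s)=\int_s^T\wt F(t)\,dt$ is controlled by a constant in $\fS^4$.
Fubini's theorem gives
\[
 \int_0^T\Tr(F\cN)\,dt=-i\int_0^T\Tr\big(Y[\wt V,\wt Q]\big)\,ds=2\operatorname{Im}\int_0^T\Tr\big(Y\wt V\wt Q\big)\,ds.
\]
The last integral equals $\Tr(A_{a_V}[Y]^*B_VA_{a_V}[\wt Q])$.
Since $3/8+5/8=1$, Proposition \ref{key} and Lemma \ref{variation} bound it by
\[
 C\,\|A_{a_V}[Y]\|_{8/3}\,\|A_{a_V}[\wt Q]\|_{8/5}\lesssim\ep^{1/2}\cdot\ep^{1/2}(\|Q_0\|_2+\ep).\qedhere
\]
\end{proof}

\section{Proof of the main results}\label{sec:proof}

\begin{proof}[\bf Proof of Theorem \ref{apriori}]
Insert \eqref{S4} and Lemma \ref{quadratic} into \eqref{density}, and use $\ep\|Q_0\|_2\le\|Q_0\|_{4/3}$.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{main2}]
We may assume $g\in C_c^\infty(\R)$.
Put
\[
 u=|U|\,\|\Sigma\|,\qquad\ep_2=\min\big(\ep_1,(2C_1\kappa u)^{-1}\big),\qquad\ep(T)=\|V\|_{L^2(0,T;\cV)},
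\]
with $\ep_2=\ep_1$ if $u=0$.
Assume that
\begin{equation}\label{small}
 4C_1\kappa u\|Q_0\|_{4/3}\le\ep_2.
\end{equation}
We have $\ep(T)\le u\|\rho\|_{L^2(0,T;\cV)}$.
As long as $\ep(T)\le\ep_2$, Lemma \ref{invert} and Theorem \ref{apriori} give
\[
 \|\rho\|_{L^2(0,T;\cV)}\le C_1\kappa\|Q_0\|_{4/3}+C_1\kappa\ep_2u\|\rho\|_{L^2(0,T;\cV)}.
\]
Hence $\|\rho\|_{L^2(0,T;\cV)}\le2C_1\kappa\|Q_0\|_{4/3}$ and $\ep(T)\le\ep_2/2$.
The function $\ep(T)$ is continuous and vanishes at $0$, so these bounds hold for every $T>0$.
This proves \eqref{c1} for positive times.

By \eqref{var}, $\wt Q(t)$ is bounded and Cauchy in $\fS^2$ as $t\to\infty$, which gives \eqref{c3}.
The equation then shows that $\pl_t\rho$ is bounded in $\cV$.
Together with $\rho\in L^2$, this implies $\|\rho(t)\|_2\to0$.
The kernel of $e^{-itH}Q_+e^{itH}$ tends to zero uniformly: this follows from \eqref{disp} if $Q_+$ has finite support, and by density in $\fS^2$ in general.
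Thus \eqref{c2} holds.

For negative times, note that $Q(-t)$ solves \eqref{IVP} with $(H,U)$ replaced by $(-H,-U)$ and with the same $\ga_*$.
The estimates \eqref{L1} and \eqref{disp} are unchanged.
Since $K_1(-t)=K_1(t)^*$, the operator in \eqref{P} becomes $(1-U\Sigma\chi(\bar z))^*$.
Its inverse is uniformly bounded, by Proposition \ref{bounded} and the identity
\[
 (1-U\Sigma\chi)^{-1}=1+U\Sigma(1-U\chi\Sigma)^{-1}\chi.
\]
The argument above therefore applies, with a possibly larger $\kappa$.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{main}]
Choose a closed ball $\cB\subset\cH^\circ$ centred at $h$, so small that $g$ agrees with one function in $C_c^\infty(\R)$ near the spectra of all $H\in\cB$.
For small $|U|$, Propositions \ref{steady} and \ref{bounded} give $H_U\in\cB$ and $u\chi_*\le1/2$.
Then $\kappa\le2$ in both time directions.
The constants $\ep_1$ and $C_1$ are uniform on $\cB$, and $\ep_2=\ep_1$ for small $|U|$.
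So \eqref{small} follows from $|U|(1+\|Q_0\|_{4/3})\le c$ if $c$ is small enough.
\end{proof}

\section{Proof of the main lemmas}\label{sec:lemmas}

We write $\ph''$ for the Hessian of $\ph$, and $\sigma_2(B)$ for the second largest singular value of a matrix $B$.
Let $\Gamma=\{k\in\T^3:2k=0\}$.
In the classes (O) and (S), we have $H(-k)=\cT H(k)\cT^{-1}$, so every $\la_n$ is even.

\subsection{Nondegenerate bands}

A \emph{node} is a pair $(\xi,n)$ with $\la_n(\xi)=\la_{n+1}(\xi)$.
It is \emph{conical} if this eigenvalue has multiplicity exactly two and $\la_{n+1}(k)-\la_n(k)\gtrsim|k-\xi|$ near $\xi$.

Near a double eigenvalue, choose an analytic orthonormal frame of the two-dimensional spectral subspace.
In this frame, $H(k)$ is $f(k)+u(k)\cdot\vec\sigma$, where $\vec\sigma$ is the vector of Pauli matrices and $u(\xi)=0$.
The eigenvalues are $f\pm|u|$, and the projections are $\frac12(1\pm u\cdot\vec\sigma/|u|)$.
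The node is conical exactly when $A=Du(\xi)$ is invertible.
In that case, with $b=\nabla f(\xi)$, each of the two bands and its projection satisfy
\begin{equation}\label{cone}
 \begin{gathered}
 \la(\xi+p)=\la(\xi)+b\cdot p\pm|Ap|+e(p),\\
 |\pl^\alpha e(p)|\lesssim|p|^{2-|\alpha|},\qquad|\pl^\alpha P(\xi+p)|\lesssim|p|^{-|\alpha|}
 \end{gathered}
\end{equation}
for small $p\ne0$ and all $\alpha$.
The limit points of $\nabla\la$ at $\xi$ form the \emph{velocity ellipsoid} $b+A^T\Sph^2$ of the node.
Its normal at the point $b\pm\nabla|Ap|$ is parallel to $p$.

Let $W_n$ be the set where $\la_n$ is not simple.
We consider three families of phases $\ph$, each with a singular set $S$.
\begin{itemize}
 \item[(a)] $\ph=\la_n(k)-v\cdot k$ with $v\in\R^3$, and $S=W_n$.
 \item[(b)] $\ph=E_{nm}(k,q)$ with $n\ne m$, and $S=(W_n-q)\cup W_m$.
 \item[(c)] $\ph=s^{-1}E_{nn}(k,q)$ with $q=s\omega\in[-\pi,\pi]^3$, $s\ge0$, $\omega\in\Sph^2$, and $S=(W_n-q)\cup W_n$. At $s=0$ we set $\ph=\omega\cdot\nabla\la_n$.
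\end{itemize}
Near a critical point outside $S$, the splitting lemma \cite{AGV} writes $\ph$ as a nondegenerate quadratic form plus a \emph{reduced function} of the remaining variables.
We single out three types of critical points $k$.
\begin{itemize}
 \item[(T1)] The Hessian is invertible, or it has rank two and the reduced function has a nonzero derivative of order $3$, $4$ or $5$.
 \item[(T2)] The Hessian has rank one, and the restriction of the cubic Taylor term to its kernel has nonzero discriminant.
 \item[(T3)] The class is (O) or (S), the family is (c), $s>0$, and $2k+q=0$ in $\T^3$. The cubic Taylor term $C$ satisfies $\nabla C(p)\ne0$ and $\rank C''(p)\ge2$ for all $p\ne0$.
\end{itemize}
The last type is forced by time reversal.
Indeed, if $\la_n$ is even and $2k+q=0$, then
\begin{equation}\label{odd}
 E_{nn}(k+p,q)=\la_n(k-p)-\la_n(k+p)
\end{equation}
is odd in $p$, so the whole Hessian vanishes at $p=0$.

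Critical points of these types are isolated.
For (T1) this is clear.
For (T2) and (T3), the gradient of the leading cubic form vanishes only at the origin.

\begin{definition}\label{nondeg}
An operator $H\in\cH$ is \emph{nondegenerate} if the following hold.
\begin{itemize}
 \item[(N1)] All nodes are conical. The velocity ellipsoids of distinct nodes meet transversally, if at all.
 \item[(N2)] For every phase in (a), (b) and (c), every critical point outside $S$ is of type (T1), (T2) or (T3).
\end{itemize}
\end{definition}

\subsection{Genericity}

\begin{proof}[\bf Proof of Lemma \ref{generic}]
The band functions and their derivatives are semialgebraic in $H$ and in $(\cos k_j,\sin k_j)_j$.
By the Tarski--Seidenberg theorem, the set of degenerate $H$ is semialgebraic.
A semialgebraic null set lies in the zero set of a nonzero polynomial \cite{BCR}.
So it suffices to prove (N1) and (N2) for almost every $H$.

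We use the parametric transversality theorem repeatedly.
In particular, if $(H,x)\mapsto J(H,x)$ is a submersion, then for almost every $H$ the map $J(H,\cdot)$ avoids any given finite union of submanifolds whose codimension exceeds the number of variables $x$.

\smallskip\noindent\emph{Step 1: interpolation.}
In one variable, a trigonometric polynomial of degree $14$ can have arbitrary derivatives of order at most $6$ at four distinct points.
Taking tensor products, we can prescribe $6$-jets at four distinct points of $\T^3$.

Consequently, there is $\dot H\in\cH$ with any given Hermitian $6$-jet at $k$ and with zero $6$-jet at $k'$, provided that $k'\ne k$ in the class (U), and that $k\notin\Gamma$, $k'\ne\pm k$ in the other classes.
In the latter case, take a Hermitian $F$ with the given jet at $k$ and zero jets at $-k$ and $\pm k'$, and let $\dot H=F+\cT F(-\,\cdot)\cT^{-1}$.

If $\la_m(k)$ is simple, we can choose the jet of $fP_m$ at $k$, for any smooth real $f$.
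The first variation of the $6$-jet of $\la_m$ at $k$ is then the jet of $f$.
The first variation of the $6$-jet of any other simple band at $k$ is zero.

\smallskip\noindent\emph{Step 2: the points of $\Gamma$.}
This step concerns (O) and (S).
For $\xi\in\Gamma$, put $\beta(k)=\prod_j\frac12(1+\cos(k_j-\xi_j))$ and $y_j=\sin(k_j-\xi_j)$.
The function $\beta$ is even, equals $1$ at $\xi$, and vanishes on $\Gamma\setminus\{\xi\}$.
The functions $y_j$ are odd and vanish on $\Gamma$.

In the class (O), $H(\xi)$ ranges over all real symmetric matrices, so its eigenvalues are simple for almost every $H$.
Let $B$ be a real symmetric $3\times3$ matrix.
Adding $\beta\,(y\cdot By)P_n(\xi)$ to $H$ changes $\la_n''(\xi)$ by $2B$, and changes no other Hessian $\la_m''(\xi')$ with $\xi'\in\Gamma$.
By Fubini's theorem, for almost every $H$ the matrices
\begin{equation}\label{trim}
 \la_n''(\xi),\qquad\la_n''(\xi)-\la_m''(\xi')\qquad\big(\xi,\xi'\in\Gamma,\ (n,\xi)\ne(m,\xi')\big)
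\end{equation}
are all invertible.

In the class (S), all eigenvalues of $H(\xi)$ have multiplicity exactly two for almost every $H$.
A traceless Hermitian operator $B_j$ on one of the eigenspaces, extended by zero, satisfies $\cT B_j\cT^{-1}=-B_j$.
So $\beta\sum_jy_jB_j\in\cH$.
Adding such terms, we can vary the matrices $A$ of all nodes on $\Gamma$ freely and independently.
Hence these nodes are conical for almost every $H$.
Their ellipsoids are centred at the origin, because the bands are even.
By Sard's theorem, almost every dilate of one such ellipsoid is transversal to another.
So they are pairwise transversal for almost every $H$.

\smallskip\noindent\emph{Step 3: the other nodes.}
The Hermitian matrices with one double eigenvalue and otherwise simple spectrum form a manifold of codimension $3$.
The remaining matrices with a repeated eigenvalue form finitely many manifolds of codimension at least $6$ \cite{NW}.
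By Step 1, $(H,k)\mapsto H(k)$ is a submersion, where we require $k\notin\Gamma$ in the classes (O) and (S).
So for almost every $H$ there is at most one node at each such $k$, and it is conical by transversality.
In particular, there are finitely many nodes.

Fix such an $H$, and take two distinct nodes which form a pair not treated in Step 2.
Their locations $\xi,\xi'$ are distinct.
Adding a scalar element $f(k)1$ of $\cH$ does not move the nodes.
It translates one ellipsoid relative to the other by $\nabla f(\xi)-\nabla f(\xi')$.
By the interpolation in Step 1, this vector ranges over $\R^3$.
This includes the case $\xi'=-\xi$ with $f$ even, where the vector is $2\nabla f(\xi)$.
Sard's and Fubini's theorems now give (N1).

\smallskip\noindent\emph{Step 4: critical points.}
Among $5$-jets modulo constants, the critical jets which are not of type (T1) or (T2) form a semialgebraic set of codimension at least $7$.
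To see this, note that the vanishing of the gradient imposes three conditions.
A zero Hessian imposes six more.
A Hessian of rank one and a zero discriminant impose $3+1$ more.
If the Hessian in the first two variables is invertible, the reduced function is obtained by solving $\pl_1\ph=\pl_2\ph=0$.
Its $j$th derivative is $\pl_3^j\ph$ plus a function of the other derivatives of order at most $j$.
The vanishing of its derivatives of orders $2,\dots,5$ therefore imposes four independent conditions.

The variables $(k,v)$, $(k,q)$ and $(k,\omega)$ range over manifolds of dimension at most $6$.
So for almost every $H$, only (T1) and (T2) occur in the region where the $5$-jet of $\ph$ depends submersively on $H$.
By Step 1, we can vary one of the bands in $\ph$ while keeping the jet of the other fixed.
This works also when $n\ne m$ and the two points coincide or are exchanged by time reversal.
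At $s=0$ we use that the $5$-jet of $\omega\cdot\nabla f$ is arbitrary.
In the class (U), this covers all cases.
In the classes (O) and (S), two cases remain.

The first is that all points at which bands are evaluated lie in $\Gamma$.
In the class (S), we then have $k\in S$.
In the class (O), \eqref{trim} shows that $\ph''(k)$ is invertible, except in the family (c) at $s=0$, where it shows that $\nabla\ph(k)=\la_n''(k)\omega\ne0$.

The second is that $n=m$, $k+q=-k$ and $k\notin\Gamma$.
By \eqref{odd}, $k$ is critical exactly when $\nabla\la_n(k)=0$, and $C$ is a nonzero multiple of the cubic Taylor term of $\la_n$ at $k$.
For fixed $p\in\Sph^2$, the linear maps $C\mapsto\nabla C(p)$ and $C\mapsto C''(p)$ are surjective.
Each of the conditions $\nabla C(p)=0$ and $\rank C''(p)\le1$ thus has codimension $3$.
Letting $p$ vary, we see that the cubic forms excluded in (T3) have codimension at least $1$.
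Together with $\nabla\la_n(k)=0$, this gives codimension at least $4$, while $k$ has three components.
By Step 1, such points do not occur for almost every $H$.
This proves (N2).
\end{proof}

\subsection{Two estimates for oscillatory integrals}

For $0<r\le1$, an \emph{$r$-bump} is a smooth function $\zeta$, supported in a ball of radius $r$, with $|\pl^\alpha\zeta|\le C_\alpha r^{-|\alpha|}$.
The constants below depend on finitely many of the $C_\alpha$.

\begin{lemma}\label{ranktwo}
Let $\psi$ be real and smooth on the unit ball of $\R^3$.
Assume that $|\pl^\alpha\psi|\lesssim1$ for $|\alpha|\ge2$ and that $|\nabla\psi|+\sigma_2(\psi'')\gtrsim1$.
Then every $r$-bump $\zeta$ supported in $\{|y|\le1/2\}$ satisfies $|\int e^{i\tau\psi}\zeta\,dy|\lesssim r/|\tau|$.
\end{lemma}

\begin{proof}
After a partition of unity, we may assume that $r$ is small.
If $|\nabla\psi|\gtrsim1$ on the support, one integration by parts gives the bound $r^2/|\tau|$.
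Otherwise, after a rotation, the Hessian in $(y_1,y_2)$ is close on the support to a fixed matrix with bounded inverse.
For fixed $y_3$, rescale $(y_1,y_2)$ by $r$.
The two-dimensional stationary phase estimate, which is uniform in the linear part of the phase \cite[Chapter VIII]{St}, gives the bound $r^2(|\tau|r^2)^{-1}$.
Integration in $y_3$ contributes the factor $r$.
\end{proof}

\begin{lemma}\label{whitney}
Let $S\subset\R^3$ consist of one or two points, and let $d=\dist(\cdot,S)$.
Let $\Lambda$ be a positive function with $\Lambda(k)\approx\Lambda(k')$ whenever $|k-k'|\le d(k)/2$.
Assume that, on $\{0<d<r_0\}$,
\begin{gather}
 |\pl^\alpha\ph|\lesssim\Lambda d^{-|\alpha|}\quad(|\alpha|\ge2),\qquad|\pl^\alpha a|\lesssim\Lambda d^{-2-|\alpha|}\quad(|\alpha|\ge0),\label{upper}\\
 d|\nabla\ph|+d^2\sigma_2(\ph'')\gtrsim\Lambda.\label{lower}
\end{gather}
Then $|\int e^{-it\ph}a\zeta\,dk|\lesssim r/|t|$ for every $r$-bump $\zeta$ supported in $\{d<r_0/4\}$.
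\end{lemma}

\begin{proof}
Take a Whitney partition of unity on $\R^3\setminus S$, subordinate to balls $B(k^j,d_j/4)$ with $d_j=d(k^j)$.
Each dyadic interval contains a bounded number of the $d_j$.
Apply Lemma \ref{ranktwo} to $\psi(y)=\ph(k^j+d_jy/2)/\Lambda(k^j)$.
The $j$th piece is at most
\[
 Cd_j^3\cdot\Lambda(k^j)d_j^{-2}\cdot\frac{\min(1,r/d_j)}{|t|\Lambda(k^j)}=\frac{C\min(d_j,r)}{|t|}.
\]
The terms with $d_j\le10r$ sum to $O(r/|t|)$.
Only a bounded number of the other balls meet the support of $\zeta$.
\end{proof}

\subsection{Decay}

Fix the ball $\cB$, one of the families (a)--(c), and the band indices.
Let $\theta$ denote $(H,v)$, $(H,q)$ or $(H,s,\omega)$, with $H\in\cB$ and $|v|\le v_0$.
It ranges over a compact set $\Theta$.
The amplitude is $a=P_n$ in the family (a), and
\[
 a=\ph\,G\big(\la_n(k+q),\la_m(k)\big)\,e^{ik\cdot y}\,P_n(k+q)\otimes P_m(k)
\]
in the families (b) and (c), where $m=n$ in (c).

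By the implicit function theorem and compactness, the nodes depend continuously on $H\in\cB$, and \eqref{cone} holds uniformly.
So $d(k,\theta)=\min(1,\dist(k,S))$ is continuous.
Outside $S$, all $k$-derivatives of $\ph$ and $a$ are continuous in $(k,\theta)$.
Put
\[
 \Lambda=d\quad\text{in (a) and (b)},\qquad\Lambda=\frac{d}{d+s}\quad\text{in (c)}.
\]
Then $d\lesssim\Lambda\le1$, and
\begin{equation}\label{symbol}
 |\pl^\alpha\ph|\lesssim\Lambda d^{-|\alpha|}\quad(|\alpha|\ge1),\qquad|\pl^\alpha a|\lesssim d^{-|\alpha|}\quad(|\alpha|\ge0).
\end{equation}
In (a) and (b), this follows from \eqref{cone}.
In (c), estimate the two terms of $\ph$ separately if $d\le4s$, and use $\ph=\int_0^1\omega\cdot\nabla\la_n(k+\tau q)\,d\tau$ if $d>4s$.
The factor $\ph$ in $a$ is bounded because the bands are Lipschitz.
Note that \eqref{symbol} implies \eqref{upper}.

\begin{lemma}\label{collision}
Let $k_0$ belong to the singular set for the parameter $\theta_0$.
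Then \eqref{lower} holds for all $(k,\theta)$ near $(k_0,\theta_0)$ with $k\notin S$.
\end{lemma}

\begin{proof}
Write $\hat p=p/|p|$.
The function $N(p)=|Ap|$ satisfies
\begin{equation}\label{Nhess}
 z\cdot N''(p)z\approx\frac{|\hat p\times z|^2}{|p|}\qquad(z\in\R^3).
\end{equation}
In Cases 1--3 below, $\theta_0$ is not a point of the family (c) with $s=0$.
So $\Lambda\approx d$, and the factor $s^{-1}$ in (c) can be ignored.

\smallskip\noindent\emph{Case 1: only one band in $\ph$ is singular at $k_0$.}
Then $\ph''=\pm N''(p)+O(1)$ with $|p|=d$, so $\sigma_2(\ph'')\gtrsim1/d$.

\smallskip
In the other cases there are two nodes, possibly equal, located at $\xi_1$ and $\xi_2$.
The vectors $p_1=k-\xi_1$ and $p_2=k+q-\xi_2$ are small, $d=\min(|p_1|,|p_2|)$, and
\[
 E_{nm}''=\iota_2N_2''(p_2)-\iota_1N_1''(p_1)+O(1),\qquad\iota_1,\iota_2\in\{\pm1\}.
\]

\noindent\emph{Case 2: $\iota_1\ne\iota_2$.}
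The two main terms are semidefinite of the same sign, so \eqref{Nhess} gives $\sigma_2(\ph'')\gtrsim1/d$.

\smallskip\noindent\emph{Case 3: $\iota_1=\iota_2$ and the nodes are distinct.}
Up to small errors, $\nabla\la_m(k)$ and $\nabla\la_n(k+q)$ are points of the two velocity ellipsoids with normals $\hat p_1$ and $\hat p_2$.
By transversality and compactness, there is $\eta>0$ such that $|\hat p_1\times\hat p_2|\le\eta$ implies $|\nabla E_{nm}|\ge\eta$.

Suppose now that $|\hat p_1\times\hat p_2|>\eta$, and let $B=N_1''(p_1)-N_2''(p_2)$.
If one of $|p_1|,|p_2|$ is much larger than the other, one term dominates and $\sigma_2(B)\gtrsim1/d$.
If they are comparable, \eqref{Nhess} gives $\hat p_2\cdot B\hat p_2\gtrsim\eta^2/d$ and $-\hat p_1\cdot B\hat p_1\gtrsim\eta^2/d$.
So $B$ has eigenvalues of both signs, each of size $\gtrsim1/d$.

\smallskip\noindent\emph{Case 4: $\iota_1=\iota_2$ and the nodes coincide.}
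This is the family (c) near $s=0$, and $p_2=p_1+q$.
By continuity we may assume $s>0$.
By \eqref{cone},
\[
 \ph=b\cdot\omega\pm\frac{N(p_2)-N(p_1)}{s}+\frac{e(p_2)-e(p_1)}{s}.
\]
The last term has gradient $O(1)$ and Hessian $O((d+s)^{-1})$.
It changes the left-hand side of \eqref{lower} by $O(d)=O((d+s)\Lambda)$, which is negligible when $d+s$ is small.
For the main term, a linear change of variables reduces us to $N(p)=|p|$.

By symmetry, assume $d=|p_1|\le|p_2|=D$.
Then $D\approx d+s$.
The gradient of $N(p_2)-N(p_1)$ is $\hat p_2-\hat p_1$.
On the plane $p_1^\perp$, the form $B=N''(p_1)-N''(p_2)$ is at least $1/d-1/D$.
Hence $\sigma_2(B)\ge(D-d)/(dD)$.
Since $s=|p_2-p_1|\le d|\hat p_2-\hat p_1|+(D-d)$, we obtain
\[
 d|\hat p_2-\hat p_1|+d^2\sigma_2(B)\ge\frac dD\big(d|\hat p_2-\hat p_1|+D-d\big)\ge\frac{ds}{D}\approx s\Lambda.
\]
Division by $s$ gives \eqref{lower}.
\end{proof}

\begin{lemma}\label{balls}
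For all $\theta\in\Theta$ and all $r$-bumps $\zeta$, we have $|\int e^{-it\ph}a\zeta\,dk|\lesssim r^{1/2}/|t|$.
\end{lemma}

\begin{proof}
By compactness and a partition of unity, we may assume that $\theta$ is close to a fixed $\theta_0$ and that $\zeta$ is supported close to a fixed $k_0$.
If $k_0$ is singular, apply Lemmas \ref{whitney} and \ref{collision}.
If $k_0$ is a regular point which is noncritical or of type (T1), apply Lemma \ref{ranktwo}.

Suppose that $k_0$ is of type (T3).
For nearby parameters, put $k_\theta=k_0-(q-q_0)/2$.
By \eqref{odd}, $\ph(k_\theta+p)$ is odd in $p$.
Its Hessian is $C_\theta''(p)+O(|p|^3)$, where the cubic form $C_\theta$ is close to $C$.
So $\sigma_2(\ph'')\gtrsim|p|$.
The amplitude is smooth and contains the factor $\ph$, so it is $O(|p|)$.
Lemma \ref{whitney} applies with the set $\{k_\theta\}$ and the weight $|p|^3$.

Suppose finally that $k_0$ is of type (T2).
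The splitting lemma with parameters gives coordinates $(x,y)\in\R\times\R^2$, with uniform bounds in $\theta$, in which $\ph=\pm x^2+\psi_\theta(y)$.
By van der Corput's lemma, the integration in $x$ produces $|t|^{-1/2}$ times a bump of radius $O(r)$ in $y$.

Let $c$ be the cubic Taylor term of $\psi_{\theta_0}$.
The linear map $y\mapsto c''(y)$ is injective, since otherwise $c$ would be the cube of a linear form.
So two of the entries of $\psi_\theta''$ form a local diffeomorphism for $\theta$ near $\theta_0$.
They vanish together at a single point $y_\theta$, and $\|\psi_\theta''(y)\|\gtrsim|y-y_\theta|$.

Decompose the punctured neighbourhood of $y_\theta$ into Whitney discs whose radius is a small multiple of their distance $\varrho$ from $y_\theta$.
On each disc there is a fixed direction in which the second derivative of $\psi_\theta$ has size $\gtrsim\varrho$.
Van der Corput's lemma in that direction bounds the integral over the disc by $C(|t|\varrho)^{-1/2}\min(\varrho,r)$.
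Summing as in Lemma \ref{whitney} gives $C|t|^{-1/2}r^{1/2}$.
\end{proof}

For the last step we use three standard facts about globally subanalytic sets \cite{DM}.
First, they include semialgebraic sets and the graphs of analytic functions on compact cubes, and they are stable under Boolean operations, products and projections.
Second, the number of connected components is bounded in any globally subanalytic family.
Third, a globally subanalytic function $\ell(\ep)$ which tends to $0$ as $\ep\downarrow0$ is $O(\ep^c)$ for some $c>0$.

Define $\Phi(k,\theta)=d^2|\nabla\ph|$ outside $S$, and $\Phi=0$ on $S$.
By \eqref{symbol}, $\Phi\lesssim d$.
Hence $\Phi$ is continuous on $[-\pi,\pi]^3\times\Theta$.
It is globally subanalytic by the first fact.

\begin{lemma}\label{cover}
There are $N_0$ and $c\in(0,1]$ such that, for all $\theta\in\Theta$ and all small $\ep>0$, the set $Z_\theta(\ep)=\{k:\Phi(k,\theta)\le\ep\}$ is covered by $N_0$ balls of radius $\ep^c$.
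\end{lemma}

\begin{proof}
The set $Z_\theta(0)$ consists of the finite set $S$ and of critical points, which are isolated by (N2).
It has finitely many components, so it is finite.

The projection of $Z_\theta(\ep)$ to a coordinate axis is a union of a bounded number of points and intervals.
Let $\ell(\ep)$ be the supremum of the lengths of these intervals, over all $\theta$ and all three axes.
This function is globally subanalytic.
We claim that it tends to $0$.
If not, there are $\ep_j\to0$, $\theta_j\to\theta$, and an interval of positive length contained in the same coordinate projection of every $Z_{\theta_j}(\ep_j)$.
By compactness and the continuity of $\Phi$, this interval lies in the projection of the finite set $Z_\theta(0)$, which is impossible.

Thus $\ell(\ep)\lesssim\ep^c$ for some $c>0$.
The set $Z_\theta(\ep)$ lies in the product of its three projections.
This gives the cover after decreasing $c$.
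\end{proof}

\begin{proof}[\bf Proof of Lemma \ref{decay}]
It suffices to show that
\begin{equation}\label{final}
 \Big|\int_{\T^3}e^{-it\ph}a\,dk\Big|\lesssim\br{t}^{-1-\delta}
\end{equation}
uniformly in $\theta$, where in the family (a) we require $tv\in\Z^3$ so that the integrand is periodic.
Indeed, (a) gives \eqref{d1} and (b) gives \eqref{d2}.
The family (c) gives \eqref{d3}, because $I_{nn}(t,q)=s\int e^{-ist\ph}a\,dk$ with $s=|q|$.

The amplitude is bounded, so we may assume that $|t|$ is large.
Let $\ep>0$ be small.
Choose $2\ep^c$-bumps $\zeta_1,\dots,\zeta_{N_0}$ which equal $1$ on the balls of Lemma \ref{cover}, and write
\[
 1=\sum_j\zeta_j\prod_{i<j}(1-\zeta_i)+\zeta_\infty,\qquad\zeta_\infty=\prod_i(1-\zeta_i).
\]
By Lemma \ref{balls}, the sum contributes $O(\ep^{c/2}|t|^{-1})$ to the integral.

On the support of $\zeta_\infty$ we have $\Phi\ge\ep$.
So $|\nabla\ph|\ge\ep$ and $d\gtrsim\ep$ there.
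By \eqref{symbol}, the derivatives of order $j\ge1$ of $\ph$ and of $a\zeta_\infty$ are $O(\ep^{-j})$ on this set.
Two integrations by parts bound the remaining contribution by $C\ep^{-C_0}|t|^{-2}$, with an absolute constant $C_0\ge1$.
Taking $\ep=|t|^{-1/(2C_0)}$, we obtain \eqref{final} with $\delta=c/(4C_0)$.
\end{proof}

\begin{thebibliography}{99}\small

\bibitem{AGV} V. I. Arnold, S. M. Gusein-Zade and A. N. Varchenko, \emph{Singularities of Differentiable Maps, Vol.~I}, Birkh\"auser, 1985.

\bibitem{BLS} V. Bach, E. H. Lieb and J. P. Solovej, Generalized Hartree--Fock theory and the Hubbard model, J. Stat. Phys. 76 (1994).

\bibitem{BFS} M. Ballesteros, G. Franco C\'ordova and H. Schulz-Baldes, Limit absorption and Green function estimates for matrix-valued periodic operators, arXiv:2512.08335.

\bibitem{BCR} J. Bochnak, M. Coste and M.-F. Roy, \emph{Real Algebraic Geometry}, Springer, 1998.

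\bibitem{BHS} A. Borie, S. Hadama and J. Sabin, Scattering for the positive density Hartree equation, arXiv:2504.19552.

\bibitem{CDL} \'E. Canc\`es, A. Deleurence and M. Lewin, A new approach to the modeling of local defects in crystals: the reduced Hartree--Fock case, Comm. Math. Phys. 281 (2008).

\bibitem{CaS} \'E. Canc\`es and G. Stoltz, A mathematical formulation of the random phase approximation for crystals, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 29 (2012), 887--925.

\bibitem{CLL} I. Catto, C. Le Bris and P.-L. Lions, On the thermodynamic limit for Hartree--Fock type models, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 18 (2001).

\bibitem{CHP} T. Chen, Y. Hong and N. Pavlovi\'c, On the scattering problem for infinitely many fermions in dimensions $d\ge3$ at positive temperature, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 35 (2018).

\bibitem{CK} M. Christ and A. Kiselev, Maximal functions associated to filtrations, J. Funct. Anal. 179 (2001).

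\bibitem{CDSM} C. Collot, E. Danesi, A.-S. de Suzzoni and C. Mal\'ez\'e, Stability of homogeneous equilibria of the Hartree--Fock equation, for its equivalent formulation for random fields, arXiv:2310.03442.

\bibitem{CS1} C. Collot and A.-S. de Suzzoni, Stability of equilibria for a Hartree equation for random fields, J. Math. Pures Appl. 137 (2020).

\bibitem{CS2} C. Collot and A.-S. de Suzzoni, Stability of steady states for Hartree and Schr\"odinger equations for infinitely many particles, Ann. H. Lebesgue 5 (2022).

\bibitem{DFY} D. Damanik, J. Fillman and G. Young, Optimal dispersion for discrete periodic Schr\"odinger operators, arXiv:2505.14475.

\bibitem{DM} L. van den Dries and C. Miller, Geometric categories and o-minimal structures, Duke Math. J. 84 (1996).

\bibitem{Du} J. J. Duistermaat, Oscillatory integrals, Lagrange immersions and unfolding of singularities, Comm. Pure Appl. Math. 27 (1974).

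\bibitem{FLLS} R. L. Frank, M. Lewin, E. H. Lieb and R. Seiringer, Strichartz inequality for orthonormal functions, J. Eur. Math. Soc. 16 (2014).

\bibitem{FS} R. L. Frank and J. Sabin, Restriction theorems for orthonormal functions, Strichartz inequalities, and uniform Sobolev estimates, Amer. J. Math. 139 (2017).

\bibitem{H1} S. Hadama, Asymptotic stability of a wide class of steady states for the Hartree equation for random fields, arXiv preprint, 2023.

\bibitem{H2} S. Hadama, Asymptotic stability of a wide class of stationary solutions for the Hartree and Schr\"odinger equations for infinitely many particles, Ann. H. Lebesgue 8 (2025).

\bibitem{KT} H. Koch and D. Tataru, Dispersive estimates for principally normal pseudodifferential operators, Comm. Pure Appl. Math. 58 (2005).

\bibitem{LS1} M. Lewin and J. Sabin, The Hartree equation for infinitely many particles. I. Well-posedness theory, Comm. Math. Phys. 334 (2015).

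\bibitem{LS2} M. Lewin and J. Sabin, The Hartree equation for infinitely many particles. II. Dispersion and scattering in 2D, Anal. PDE 7 (2014).

\bibitem{Mc} C. A. McCarthy, $c_p$, Israel J. Math. 5 (1967).

\bibitem{NW} J. von Neumann and E. Wigner, \"Uber das Verhalten von Eigenwerten bei adiabatischen Prozessen, Phys. Z. 30 (1929).

\bibitem{NY} T. T. Nguyen and C. You, Asymptotic stability of Hartree--Fock homogenous equilibria in $\R^d$, arXiv:2604.18952.

\bibitem{SK} A. Stefanov and P. G. Kevrekidis, Asymptotic behaviour of small solutions for the discrete nonlinear Schr\"odinger and Klein--Gordon equations, Nonlinearity 18 (2005).

\bibitem{St} E. M. Stein, \emph{Harmonic Analysis: Real-Variable Methods, Orthogonality, and Oscillatory Integrals}, Princeton University Press, 1993.

\end{thebibliography}

\end{document}
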